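# A uniform fluctuation bound for Reich's resolvent theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reich proved that the resolvents of an accretive operator converge strongly in every uniformly smooth Banach space. Kohlenbach and Sipoş obtained a rate of metastability under the extra assumption of uniform convexity, and asked whether a primitive recursive rate exists. We show that it does, without uniform convexity. More strongly, we bound the total number of ε-fluctuations of the resolvent curve in terms of ε and the modulus of smoothness. We prove a bound of the same kind for Halpern's iteration. The argument also works in Pinto's uniformly smooth hyperbolic spaces, where it removes uniform convexity from the convergence theorem itself.

## 1. Introduction

Let $J_\lambda=(I+\lambda A)^{-1}$ be the resolvents of an accretive operator on a uniformly smooth Banach space. Suppose they map a bounded closed convex set into itself. Reich [R] proved that, for $u$ in this set, $J_\lambda u$ converges strongly as $\lambda\to\infty$. Many strong convergence theorems for fixed point algorithms are proved by reduction to this one.

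In general there is no computable rate of convergence [N]. One asks instead for a *rate of metastability* of a sequence $(z_k)$. This is a functional $\Theta$ such that
$$\forall\varepsilon>0\ \forall g:\mathbb N\to\mathbb N\ \exists k\le\Theta(\varepsilon,g)\ \forall i,i'\in[k,k+g(k)]:\quad d(z_i,z_{i'})\le\varepsilon .$$

A family $(z_\lambda)$ *has $N$ $\varepsilon$-fluctuations* if there are parameters
$$\lambda_1<\lambda_1'\le\lambda_2<\lambda_2'\le\dots\le\lambda_N<\lambda_N'$$
with $d(z_{\lambda_i},z_{\lambda_i'})\ge\varepsilon$ for all $i$. An effective bound on fluctuations is strictly stronger information than an effective rate of metastability [KSa].

### The best previous results

* In Hilbert and CAT(0) spaces, primitive recursive rates of metastability are due to Kohlenbach [K] and to Kohlenbach and Leuştean [KL1]. See [DL] for recent extensions in Hilbert space.
* Kohlenbach and Sipoş [KS] obtained a rate for uniformly continuous pseudocontractions in Banach spaces that are both uniformly smooth and uniformly convex. Sipoş [S] extended it to accretive operators in the same spaces. The rate uses recursion on functions and lies in the fragment $T_1$ of Gödel's system $T$. The introduction of [KS] asks "whether the complexity class $T_1$ is the best possible or whether an ordinary primitive recursive rate $\Theta\in T_0$ can be achieved".
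* In general uniformly smooth spaces, the rates for Halpern's iteration in [KL2, Kö] are conditional on a rate for the resolvent curve.
* Pinto [P] proved Reich's theorem for nonexpansive maps in complete uniformly smooth hyperbolic spaces, again assuming a form of uniform convexity. A quantitative analysis of his proof is announced in [PS].
* Avigad and Rute [AR] bounded the fluctuations of the ergodic averages of linear contractions on uniformly convex spaces.

### What is new

1. The resolvent curve has an explicit, uniform fluctuation bound in every uniformly smooth Banach space (Theorem 1).
2. It therefore has a primitive recursive rate of metastability, which answers the question of [KS] (Corollary 2).
3. The fixed point property and Reich's theorem hold in every complete uniformly smooth hyperbolic space (Corollary 3).
4. Halpern's iteration with weights $1/k$ has a uniform fluctuation bound in all these spaces (Theorem 4).

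### Method

We follow the strategy of Dinis and Pinto [DP], which builds on [K, FLP]. Weak compactness and Banach limits are replaced by a finite descent among approximate fixed points. Such a descent uses only metric inequalities, so it carries over to geodesic spaces.

In [DP] the descending quantity is the distance to the anchor $u$. That does not work here, because the limit need not be the fixed point nearest to $u$. We instead decrease the distance to a finite block of points on the curve, and we halve the block at each step. Each step is a Halpern step or a Mann step, the two operations alternated in [DP]. The main observation (Lemma 6) is that one of the two always makes progress.

## 2. Setting and results

### Spaces

A *hyperbolic space* is a metric space $(X,d)$ with an operation $W(x,y,t)=(1-t)x\oplus ty$, for $t\in[0,1]$, such that:

* (W1) $d(z,W(x,y,t))\le(1-t)d(z,x)+t\,d(z,y)$;
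* (W2) $d(W(x,y,t),W(x,y,t'))=|t-t'|\,d(x,y)$;
* (W3) $W(x,y,t)=W(y,x,1-t)$;
* (W4) $d(W(x,y,t),W(z,w,t))\le(1-t)d(x,z)+t\,d(y,w)$.

The point $W(x,y,t)$ has distance $t\,d(x,y)$ from $x$ and distance $(1-t)d(x,y)$ from $y$.

Following [P] (see also [PS, §2]), the space is *uniformly smooth* if it carries a real function $\langle xy,zw\rangle$ of two ordered pairs of points such that:

* (P1) $\langle xy,xy\rangle=d^2(x,y)$;
* (P2) $\langle xy,zw\rangle=-\langle yx,zw\rangle=-\langle xy,wz\rangle$;
* (P3) $\langle xy,zw\rangle+\langle yv,zw\rangle=\langle xv,zw\rangle$;
* (P4) $\langle xy,zw\rangle\le d(x,y)\,d(z,w)$;
* (P5) if $v=(1-t)x\oplus ty$, then $d^2(v,z)\le(1-t)^2d^2(x,z)+2t\langle yz,vz\rangle$;
* (P6) for all $r,\eta>0$ there is $\Delta(r,\eta)>0$ such that $d(z,a),d(z',a)\le r$ and $d(z,z')\le\Delta(r,\eta)$ imply $|\langle xy,z'a\rangle-\langle xy,za\rangle|\le\eta\,d(x,y)$.

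Uniformly smooth Banach spaces are examples. There $\oplus$ is the usual sum, $j$ is the normalized duality map, and
$$\langle xy,zw\rangle=j(z-w)(x-y).$$
CAT(0) spaces, with the quasi-linearization function, are also examples.

Throughout, $C$ is a nonempty closed convex subset of a complete uniformly smooth hyperbolic space, with **$\operatorname{diam}C\le1$**. Any bounded set reduces to this case by scaling.

A *modulus* is a family of numbers $\omega_\rho(\eta)\in(0,\eta]$, for $\rho,\eta\in(0,1]$, such that for all $R\in[\rho,1]$ and all points of $C$,
$$d(z,a)\le R,\quad d(z,z')\le\omega_\rho(\eta)R\quad\Longrightarrow\quad|\langle xy,z'a\rangle-\langle xy,za\rangle|\le\eta R\,d(x,y).\tag{M}$$
By (P6), one can always take $\omega_\rho(\eta)=\min\{\eta,\Delta(1,\rho\eta)\}$.

In a Banach space $j$ is homogeneous, so the modulus can be chosen independent of $\rho$. Any $\omega(\eta)\in(0,\eta]$ will do for which
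$$\|v\|\le1,\quad\|v-v'\|\le\omega(\eta)\quad\Longrightarrow\quad\|j(v)-j(v')\|\le\eta .$$
If $\tau$ is a modulus of smoothness in the sense of [KS], then [KS, Proposition 2.12] shows that $\omega(\eta)=\min\{\eta,\eta^2\tau(\eta/4)/24\}$ has this property.

### Resolvents

We treat two settings together.

**(A)** The space is a Banach space and $A$ is an accretive operator. For every $\lambda>0$, the resolvent $J_\lambda=(I+\lambda A)^{-1}$ is defined on $C$ and maps $C$ into $C$.

**(B)** The map $T:C\to C$ is nonexpansive. For $\lambda\ge1$ and $w\in C$, the point $J_\lambda w$ is the unique $z\in C$ with
$$z=(1-\tfrac1\lambda)Tz\oplus\tfrac1\lambda w .$$
It exists by (W4) and the contraction principle.

Setting (A) is that of [S] with uniform convexity omitted. It includes $A=I-T$ for every continuous pseudocontraction $T:C\to C$ [S, §2]. In both settings we fix $u\in C$ and write $x_\lambda=J_\lambda u$.

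### Statements

For $\varepsilon\in(0,1]$ define, in order,
$$\eta=\frac{\varepsilon^2}{25},\qquad\sigma=\omega_1(\eta),\qquad\rho=\sigma\eta,\qquad s=\frac{\omega_\rho(1/8)}2,\qquad t=\frac{\omega_\rho(s/16)}3,$$
$$m=\Big\lceil\frac{4\ln(1/\eta)}{st}\Big\rceil,\qquad n=\Big\lceil\frac{\ln(1/\eta)}\sigma\Big\rceil,\qquad\gamma=\frac{s\rho}m,\qquad L=1+\Big\lceil\frac{\ln(1/\gamma)}\varepsilon\Big\rceil,$$
$$N(\varepsilon)=2^{mn+1}L.\tag{1}$$

**Theorem 1.** *In settings (A) and (B), the curve $(x_\lambda)$ has fewer than $N(\varepsilon)$ $\varepsilon$-fluctuations.*

In a Banach space $s$ and $t$ do not depend on $\varepsilon$. Hence
$$N(\varepsilon)\le\exp\Big(\frac{c\,\ln^2(2/\varepsilon)}{\omega(\varepsilon^2/25)}\Big),$$
where $c$ depends only on $\omega$. For a set of diameter at most $b$, replace $\varepsilon$ by $\varepsilon/b$. If $A$ is $m$-accretive with a zero $z$, the theorem applies to the ball about $z$ of radius $\|u-z\|$.

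**Corollary 2.** *Let $\varepsilon\in(0,1]$ and $g:\mathbb N\to\mathbb N$. Let $(\lambda_k)$ be a sequence of parameters. Suppose $\alpha,\kappa:\mathbb N\to\mathbb N$ satisfy $\lambda_k\ge i+1$ for $k\ge\alpha(i)$, and $\lambda_k\le\kappa(k)$ for all $k$. Put*
$$G(k)=\alpha\Big(\max_{i\le k+g(k)}\kappa(i)\Big).$$
*Then $(x_{\lambda_k})$ has the rate of metastability*
$$\Theta(\varepsilon,g)=\max_{i<N(\varepsilon)}G^{(i)}(0).$$
*For any nondecreasing $(\lambda_k)$ one may use $G(k)=k+g(k)$ instead. In particular, there is a rate that is primitive recursive in $g$ and the moduli.*

**Corollary 3.** *In setting (B), $T$ has a fixed point. For each $u\in C$ the limit $Pu=\lim_{\lambda\to\infty}J_\lambda u$ exists. The map $P$ is a nonexpansive retraction of $C$ onto $\operatorname{Fix}T$, and $p=Pu$ satisfies $\langle up,zp\rangle\le0$ for all $z\in\operatorname{Fix}T$.*

For Banach spaces, Corollary 3 is classical [R]. Its new cases include the product of any complete CAT(0) space with a uniformly smooth Banach space that is not strictly convex. Such products are uniformly smooth hyperbolic spaces [PS, §3].

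In setting (B), Halpern's iteration with weights $1/k$ is
$$y_1=u,\qquad y_k=(1-\tfrac1k)Ty_{k-1}\oplus\tfrac1ku\quad(k\ge2).$$
For linear $T$ these are the ergodic averages of $u$. Their convergence for nonlinear $T$ is due to Wittmann [W] in Hilbert spaces, and to Shioji and Takahashi [ST] in uniformly smooth Banach spaces.

**Theorem 4.** *For $\varepsilon\in(0,1]$ put $\delta=\omega_1(\varepsilon^2/50)$ and $H=\lceil(6/\delta)^4\rceil$. The sequence $(y_k)$ converges to $Pu$, and its number of $\varepsilon$-fluctuations is at most*
$$N(\delta/2)\,\big(1+\lceil15\varepsilon^{-2}\ln H\rceil\big).$$

## 3. Basic estimates

For $r,r'\in[0,1]$ and $e\ge0$,
$$r'\le r+e\quad\Longrightarrow\quad r'^2\le r^2+2e.\tag{2}$$
By (P1), (P3) and (P4),
$$d^2(z',a)=\langle z'z,z'a\rangle+\langle za,z'a\rangle\le\langle z'z,z'a\rangle+\tfrac12d^2(z,a)+\tfrac12d^2(z',a).$$
Therefore
$$d^2(z',a)\le d^2(z,a)+2\langle z'z,z'a\rangle.\tag{3}$$

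The proof of Theorem 1 uses only the following standard properties of resolvents.

**Lemma 5.** *In both settings, for $1\le\mu\le\lambda$ and $w\in C$:*

* (R1) *$J_\lambda$ is nonexpansive;*
* (R2) *$d(J_\mu J_\lambda w,J_\lambda w)\le\mu/\lambda$;*
* (R3) *$d(x_\mu,x_\lambda)\le1-\mu/\lambda\le\ln(\lambda/\mu)$;*
* (R4) *if $q=J_\lambda w$, then $\langle ux_\mu,qx_\mu\rangle\le1/\mu+\mu/\lambda$.*

*Proof.* Write $q=J_\lambda w$ and $x=x_\mu$.

*Setting (A).* Accretivity gives (R1). Since $(w-q)/\lambda\in Aq$, we have
$$q=J_\mu\big(q+\tfrac\mu\lambda(w-q)\big).$$
Comparing this with $J_\mu q$ gives (R2). Comparing it with $J_\mu w$, for $w=u$, gives (R3). Accretivity also gives
$$j(x-q)\Big(\frac{u-x}\mu-\frac{w-q}\lambda\Big)\ge0 .$$
Hence $j(q-x)(u-x)\le\mu/\lambda$, which implies (R4).

*Setting (B).* By (W4),
$$d(J_\lambda w,J_\lambda w')\le(1-\tfrac1\lambda)d(J_\lambda w,J_\lambda w')+\tfrac1\lambda d(w,w'),$$
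which gives (R1). The definition of $q$ gives
$$d(q,Tq)\le1/\lambda.\tag{4}$$
For $z=J_\mu q$ we obtain
$$d(z,q)=(1-\tfrac1\mu)d(Tz,q)\le(1-\tfrac1\mu)\big(d(z,q)+\tfrac1\lambda\big),$$
and (R2) follows.

Compare $x_\mu$ and $x_\lambda$ with the point $(1-\frac1\mu)Tx_\lambda\oplus\frac1\mu u$. By (W4) and (W2),
$$d(x_\mu,x_\lambda)\le(1-\tfrac1\mu)d(x_\mu,x_\lambda)+\tfrac1\mu-\tfrac1\lambda .$$
This gives (R3).

Finally put $r=d(x,q)$ and $\beta=1/\mu$. By (4) and (2), $d^2(Tx,q)\le r^2+2/\lambda$. Also $\langle uq,xq\rangle=r^2-\langle ux,qx\rangle$. So (P5) yields
$$r^2\le(1-\beta)^2r^2+\tfrac2\lambda+2\beta\big(r^2-\langle ux,qx\rangle\big).$$
Thus $\langle ux,qx\rangle\le\beta r^2/2+\mu/\lambda$, which implies (R4). ∎

## 4. A Halpern step or a Mann step makes progress

The next lemma is a nonlinear relative of the basic step in Gilbert's nearest-point algorithm [G].

**Lemma 6.** *Let $\rho\in(0,1]$, $s=\omega_\rho(1/8)/2$ and $t=\omega_\rho(s/16)/3$. Let $S:C\to C$ be nonexpansive. Suppose $p,q\in C$ satisfy $D:=d(p,q)\ge\rho$ and $d(q,Sq)\le s\rho$. Put*
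$$q'=S\big((1-s)q\oplus sp\big),\qquad p'=(1-t)p\oplus tSp .$$
*Then*
$$\min\{d^2(p,q'),\,d^2(p',q)\}\le(1-st/2)D^2.$$

*Proof.* Note that $s\le1/16$ and $t\le s/48$. Write $y=Sp$. Since $S$ is nonexpansive and $d(q,Sq)\le sD$,
$$d(q',q)\le2sD,\qquad d(y,q')\le(1-s)D,\qquad d(y,q)\le2D,\qquad d(p,p')\le3tD .$$

*Case 1: $\langle q'q,pq\rangle\ge sD^2/2$.* We have $d(q,q')\le\omega_\rho(1/8)D$. By (M) with $R=D$, and by (P2),
$$\langle q'q,q'p\rangle\le\langle q'q,qp\rangle+\tfrac18D\cdot2sD\le-\tfrac s4D^2 .$$
By (3), $d^2(q',p)\le(1-s/2)D^2$, which suffices.

*Case 2: $\langle q'q,pq\rangle<sD^2/2$.* By (P3) and (P4),
$$\langle yq,pq\rangle=\langle yq',pq\rangle+\langle q'q,pq\rangle\le(1-\tfrac s2)D^2 .$$
We have $d(p,p')\le\omega_\rho(s/16)D$, so (M) gives
$$\langle yq,p'q\rangle\le(1-\tfrac s2)D^2+\tfrac s{16}D\cdot2D=(1-\tfrac{3s}8)D^2 .$$
By (P5), and since $t\le s/4$,
$$d^2(p',q)\le\big((1-t)^2+2t(1-\tfrac{3s}8)\big)D^2=\big(1+t^2-\tfrac34st\big)D^2\le\big(1-\tfrac{st}2\big)D^2 .\qquad∎$$

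## 5. Proof of Theorem 1

We use the parameters defined before (1). Suppose the curve has $N=N(\varepsilon)$ $\varepsilon$-fluctuations $(\lambda_i,\lambda_i')$. We may assume $\lambda_1\ge1$. This is automatic in setting (B), and in setting (A) it is achieved by replacing $A$ with $\lambda_1A$.

### Step 1. Separating the scales

By (R3), $\lambda_i'\ge e^\varepsilon\lambda_i$ for every $i$. Retain only the pairs with indices
$$L,\ 2L,\ \dots,\ (2^{mn+1}-1)L .$$
Each retained pair is directly preceded by $L-1$ discarded pairs, and $e^{(L-1)\varepsilon}\ge1/\gamma$. Hence:

**(S)** Every endpoint of a retained pair is at least $1/\gamma$. If $\mu$ is an endpoint of a retained pair and $\lambda$ is an endpoint of a later retained pair, then $\mu/\lambda\le\gamma$.

A *block of height $h$* is a set of $2^{h+1}-1$ consecutive retained pairs. For $h\ge1$ it consists of a middle pair, a left block of height $h-1$ and a right block of height $h-1$.

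Write $\lambda\in B$ if $\lambda$ is an endpoint of a pair in the block $B$. For $p\in C$ put
$$r(p,B)=\max_{\lambda\in B}d^2(p,x_\lambda).$$
Call $q$ *late for $B$* if $q=J_\nu w$ for some $w\in C$ and some $\nu$ with $\lambda/\nu\le\gamma$ for all $\lambda\in B$. A point that is late for $B$ is late for every sub-block of $B$.

### Step 2. Halving a block

**Claim 1.** *Let $B$ have height $h\ge1$, let $q$ be late for $B$, and let $p\in C$. There are a sub-block $B^*$ of height $h-1$ and points $p^*,q^*\in C$ such that $q^*$ is late for $B^*$ and*
$$r(p^*,B^*)\le r(p,B)+2\gamma,\qquad d^2(p^*,q^*)\le\max\{\rho^2,\ (1-st/2)\,d^2(p,q)\}.$$

*Proof.* If $d(p,q)<\rho$, keep both points and take the left block.

Otherwise let $\mu$ be the left endpoint of the middle pair, and put $S=J_\mu$. Since $q$ is late for $B$, (R2) gives $d(q,Sq)\le\gamma\le s\rho$. So Lemma 6 applies. Let $p',q'$ be the points defined there.

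If $d^2(p,q')\le(1-st/2)d^2(p,q)$, take the left block and $(p^*,q^*)=(p,q')$. The point $q'$ lies in $J_\mu(C)$, so by (S) it is late for the left block. The bound on $r$ is immediate.

If not, then $d^2(p',q)\le(1-st/2)d^2(p,q)$. Take the right block and $(p^*,q^*)=(p',q)$. For $\lambda$ in the right block, (R1), (R2) and (S) give
$$d(Sp,x_\lambda)\le d(Sp,Sx_\lambda)+d(Sx_\lambda,x_\lambda)\le d(p,x_\lambda)+\gamma .$$
By (W1), also $d(p',x_\lambda)\le d(p,x_\lambda)+\gamma$. Now (2) gives the bound on $r$. ∎

### Step 3. One round of descent

We now move a late point toward the anchor. This is a finite form of the variational step in Reich's proof. The new point need not be late, and we repair this with Claim 1.

**Claim 2.** *Let $B$ have height $h\ge m$, and let $q$ be late for $B$. There are a sub-block $B^*$ of height $h-m$ and a point $q^*$, late for $B^*$, such that*
$$r(q^*,B^*)\le(1-\sigma)\,r(q,B)+5\sigma\eta .$$

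*Proof.* Put $p=(1-\sigma)q\oplus\sigma u$, so that $d(p,q)\le\sigma=\omega_1(\eta)$.

Let $\lambda\in B$. By (R4), (S) and lateness, $\langle ux_\lambda,qx_\lambda\rangle\le2\gamma$. By (M) with $R=1$, it follows that $\langle ux_\lambda,px_\lambda\rangle\le2\gamma+\eta$. Then (P5) gives
$$r(p,B)\le(1-\sigma)\,r(q,B)+4\sigma\gamma+2\sigma\eta .$$

Apply Claim 1 $m$ times, starting from $(B,p,q)$. We obtain $(B^*,p^*,q^*)$, where $B^*$ has height $h-m$ and $q^*$ is late for $B^*$. Moreover,
$$r(p^*,B^*)\le r(p,B)+2m\gamma,\qquad d^2(p^*,q^*)\le\max\{\rho^2,\ (1-st/2)^m\sigma^2\}.$$
The choice of $m$ gives $(1-st/2)^m\le\eta^2$. Hence $d(p^*,q^*)\le\rho=\sigma\eta$. By (2),
$$r(q^*,B^*)\le(1-\sigma)\,r(q,B)+4\sigma\gamma+2\sigma\eta+2m\gamma+2\rho .$$
Finally, $4\sigma\gamma+2m\gamma\le6m\gamma=6s\rho\le\rho$. The total error is therefore at most $5\sigma\eta$. ∎

### Step 4. Conclusion

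The retained pairs form a block of height $mn$. For large $\nu$ the point $x_\nu$ is late for this block, and its value of $r$ is at most $1$.

Apply Claim 2 $n$ times. We reach a block $B$ of height $0$ and a point $q$ with
$$r(q,B)\le(1-\sigma)^n+5\eta\le6\eta<\varepsilon^2/4 .$$
The block $B$ is a single pair $(\lambda_i,\lambda_i')$. Both $x_{\lambda_i}$ and $x_{\lambda_i'}$ are at distance less than $\varepsilon/2$ from $q$. This contradicts $d(x_{\lambda_i},x_{\lambda_i'})\ge\varepsilon$. ∎

## 6. Proofs of the corollaries

*Proof of Corollary 2.* Put $k_i=G^{(i)}(0)$ and $I_i=[k_i,k_i+g(k_i)]$. With either definition of $G$, we have $\lambda_k\le\lambda_{k'}$ whenever $k\in I_i$ and $k'\in I_{i+1}$.

Suppose every $I_i$ with $i<N(\varepsilon)$ contained two indices whose points are more than $\varepsilon$ apart. Then the curve would have $N(\varepsilon)$ $\varepsilon$-fluctuations, contrary to Theorem 1. So some $k_i$ with $i<N(\varepsilon)$ is the required index.

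For the last assertion, take $\varepsilon$ rational and the modulus rational-valued on rationals, as usual. Replace $\ln x$ by $x$ in the definitions of $m$, $n$ and $L$. This can only increase $N(\varepsilon)$. The resulting bound is a fixed expression built from the modulus, rational arithmetic, ceilings and one exponentiation. The rate $\Theta$ is obtained from it by bounded maxima and one iteration of a function $\mathbb N\to\mathbb N$. Hence $\Theta$ is definable in $T_0$. ∎

*Proof of Corollary 3.* By Theorem 1, $(x_\lambda)$ is Cauchy as $\lambda\to\infty$. Its limit $p=Pu$ lies in $C$, and $Tp=p$ by (4). The map $P$ is nonexpansive by (R1).

If $Tz=z$, then $J_\lambda z=z$ for all $\lambda$, so $Pz=z$. Apply (R4) with $w=z$ and let $\lambda\to\infty$. This gives $\langle ux_\mu,zx_\mu\rangle\le1/\mu$. The pairing is continuous by (P2)–(P4) and (P6), so letting $\mu\to\infty$ gives $\langle up,zp\rangle\le0$. ∎

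## 7. Halpern's iteration

To transfer a fluctuation bound, we must control $y_k$ using only parameters $\lambda$ within a bounded factor of $k$. The next lemma makes this possible.

**Lemma 7.** *For integers $k,l\ge1$ and real $\nu\in[1,k]$:*

1. *$d(y_{k+l},y_k)\le\sqrt{l/k}$;*
2. *$d(J_\nu y_k,y_k)\le6(\nu/k)^{1/4}$.*

*Proof.* (1) Fix $l$ and put $D_k=d(y_{k+l},y_k)$. Then $D_1\le l/(1+l)$. For $k\ge2$, (W2) and (W4) give
$$D_k\le(1-\tfrac1k)D_{k-1}+\tfrac1k-\tfrac1{k+l}.$$
Equivalently, $kD_k\le(k-1)D_{k-1}+l/(k+l)$. Summing, and using $\ln(1+x)\le\sqrt x$, we get
$$kD_k\le\sum_{i=1}^k\frac l{i+l}\le l\ln(1+k/l)\le\sqrt{kl}.$$

(2) Put $z=J_\nu y_k$, $\beta=1/\nu$ and $l=\lceil\sqrt{\nu k}\rceil\le2\sqrt{\nu k}$. For $k\le i<k+l$ we have $d(Ty_i,y_{i+1})\le1/k$. By (W1) and part (1),
$$\begin{aligned}d(z,y_{i+1})&\le(1-\beta)d(Tz,y_{i+1})+\beta\,d(y_k,y_{i+1})\\&\le(1-\beta)d(z,y_i)+\tfrac1k+\beta\sqrt{l/k}.\end{aligned}$$
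Iterating gives $d(z,y_{k+l})\le(1-\beta)^l+l/k+\sqrt{l/k}$. Also $(1-\beta)^l\le e^{-l/\nu}\le\nu/l$. With $\theta=\nu/k\le1$, part (1) now yields
$$d(z,y_k)\le\frac\nu l+\frac lk+2\sqrt{\frac lk}\le3\theta^{1/2}+2\sqrt2\,\theta^{1/4}\le6\theta^{1/4}.\qquad∎$$

Fix $\varepsilon\in(0,1]$. Put $\xi=\varepsilon^2/50$, $\delta=\omega_1(\xi)\le\xi$ and $H=\lceil(6/\delta)^4\rceil$. Note that $2/H\le\xi$. The following is a local version of the comparison argument of [ST].

**Lemma 8.** *If $k\ge H^4$ and $d(x_{k/H^3},x_{kH})\le\delta$, then $d^2(y_k,x_{kH})\le10\xi$.*

*Proof.* Put $x=x_{k/H^3}$, $q=x_{kH}$ and $\nu=k/H^2$. Let $i$ be an integer with $k/H<i\le k$, and put $z=J_\nu y_i$.

By Lemma 7(2), $d(z,y_i)\le6H^{-1/4}\le\delta$. By (R4),
$$\langle ux,zx\rangle\le H^3/k+1/H\le\xi .$$
Apply (M) with $R=1$ twice in the second pair. First replace $z$ by $y_i$, and then, using (P2), replace $x$ by $q$. This gives $\langle ux,y_iq\rangle\le3\xi$. By (P3) and (P4),
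$$\langle uq,y_iq\rangle\le3\xi+\delta\le4\xi .$$

Write $a_i=d^2(y_i,q)$. By (P5), (4) and (2),
$$a_i\le\Big(1-\frac1i\Big)a_{i-1}+\frac2{kH}+\frac{8\xi}i .$$
Hence $ia_i\le(i-1)a_{i-1}+9\xi$. Summing over $k/H<i\le k$ gives $ka_k\le k/H+9\xi k\le10\xi k$. ∎

*Proof of Theorem 4.* By Corollary 3, the hypothesis of Lemma 8 holds for all large $k$. Since $\varepsilon$ is arbitrary, $y_k\to Pu$.

For the count, put $\mu_0=1$. Let $\mu_{i+1}$ be the least $\lambda>\mu_i$ with $d(x_\lambda,x_{\mu_i})\ge\delta/2$. If there is no such $\lambda$, put $\mu_{i+1}=\infty$ and stop. This is well defined because the curve is continuous by (R3).

By Theorem 1, at most $N(\delta/2)$ of the $\mu_i$ are finite. On each $[\mu_i,\mu_{i+1})$ the curve has diameter at most $\delta$. The positive integers are covered by the intervals
$$U_i=[\mu_i/H,\ \mu_iH^4],\qquad V_i=(\mu_iH^4,\ \mu_{i+1}/H)\qquad(\mu_i<\infty).$$

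For integers $k,k'\in V_i$, Lemma 8 gives
$$d(y_k,y_{k'})\le2\sqrt{10\xi}+\delta<\varepsilon .$$

Since $\ln(1+\varepsilon^2/2)\ge\varepsilon^2/3$, each $U_i$ is a union of $\lceil15\varepsilon^{-2}\ln H\rceil$ intervals whose endpoints have ratio at most $1+\varepsilon^2/2$. For integers $k,k'$ in one such interval, Lemma 7(1) gives $d(y_k,y_{k'})\le\varepsilon/\sqrt2$.

We have covered the positive integers by at most $N(\delta/2)(1+\lceil15\varepsilon^{-2}\ln H\rceil)$ intervals, none of which contains an $\varepsilon$-fluctuation. In a chain of fluctuations, no two left endpoints lie in the same interval, since the earlier fluctuation would then lie in that interval. The bound follows. ∎

## 8. The dependence on the modulus

The first example shows that the bound cannot be polynomial in the smoothness constant.

**Example 9.** Let $p\ge2$ be an integer. On $\ell_p$ the duality map is $(p-1)$-Lipschitz, so $\omega(\eta)=\eta/(p-1)$ is a modulus. For fixed $\varepsilon$, the bound (1) is then $\exp(O(p^4))$.

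In dimension $2^p$, take the unit vector $u=(\frac12,\dots,\frac12)$ and the operator $A=\operatorname{diag}(9^{-i})$. Its resolvents preserve the unit ball. As $\lambda$ runs from $9^i/3$ to $9^{i+1}/3$, the $i$th coordinate of $J_\lambda u$ falls from $3/8$ to $1/8$. So the curve has $2^p$ fluctuations of size $1/4$.

The second example shows that the number of fluctuations can grow arbitrarily fast as $\varepsilon\to0$, even in a single two-dimensional space.

**Proposition 10.** *For every $f:\mathbb N\to\mathbb N$ there is a uniformly smooth and uniformly convex norm on $\mathbb R^2$ with the following property. For each $k\ge1$, some nonexpansive self-map of the ball of radius $2$ has a resolvent curve with $f(k)$ fluctuations of size $2^{-k-2}$.*

*Proof.* Put $\beta_i=e^{-(i+1/2)\pi}$, $c_k=2^{-k}$ and $h_k=\beta_{f(k)}$. Define
$$\|(a,b)\|=\sqrt{a^2+b^2}+\sum_{k\ge1}c_k\sqrt{h_k^2a^2+b^2}.$$
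The first term makes the norm strictly convex. The series of gradients converges uniformly off the origin, so the norm is $C^1$ there. In finite dimensions these properties imply uniform convexity and uniform smoothness.

Let $E=\|(1,0)\|=1+\sum_kc_kh_k\le2$, and let $u=(0,1)$, which has norm $2$. Fix $k$ and write $c=c_k$, $h=h_k$. Then
$$\|(a,b)\|\ge(E-ch)|a|+c|b|.$$
The function $\varphi(b)=\frac b2\sin\ln|b|$, with $\varphi(0)=0$, is $1$-Lipschitz. Hence
$$T(a,b)=\Big(\frac{(E-ch)a+c\varphi(b)}E,\ 0\Big)$$
is nonexpansive. It fixes $0$, so it preserves the ball.

Solving $x=(1-\beta)Tx+\beta u$ gives $x=(a(\beta),\beta)$, where
$$a(\beta)=\frac{(1-\beta)\,c\,\varphi(\beta)}{\beta E+(1-\beta)ch}.$$
For $0\le i\le f(k)$ we have $h\le\beta_i\le1/4$ and $\varphi(\beta_i)=(-1)^{i+1}\beta_i/2$. The denominator is at most $3\beta_i$. So the numbers $a(\beta_i)$ alternate in sign and satisfy $|a(\beta_i)|\ge c/8$. Consecutive points are therefore at distance at least $c/4$. ∎

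We do not claim that (1) has the optimal order in $\varepsilon$. In particular, we do not know whether a bound polynomial in $1/\varepsilon$ holds in a fixed $L^p$ space with $1<p<\infty$ and $p\ne2$.
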